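# A Short Proof of Near-Optimal Sortation on Out-Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** A facility in a parcel network needs one sort point for each downstream facility to which it sorts. Van Dyk, Klause, Koenemann and Megow proved that, on an out-tree, the largest number of sort points at a facility can be minimized in polynomial time up to an additive error of one, and that a combinatorial *witness set* certifies this guarantee. Their proof repeatedly contracts the instance and lifts solutions and witness sets back through the contractions. We give a short, self-contained proof that leaves the instance unchanged. A greedy rule gives each node at most one entering arc, and if the rule gets stuck, a single count produces the witness set. The same algorithm runs in near-linear time and is exact when there is only one source.

## 1 Introduction

Parcels that pass through a facility of a logistics network are sorted according to the next facility at which they will be handled. Each such destination occupies a *sort point*, and a facility has room for only a limited number of these. Its load can be reduced by packing parcels upstream into containers that pass through it unopened, but this may cost sort points at the upstream facility. Van Dyk, Klause, Koenemann and Megow [7] formulated this trade-off as a degree-bounded network design problem. This paper simplifies the proof of their main algorithmic result.

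**The sortation model.** An instance $\mathcal I=(D,\mathcal K)$ consists of a digraph $D=(N,A)$ on $n$ nodes and a non-empty set $\mathcal K$ of distinct *commodities*. Commodity $k$ has a source $s_k$, a sink $t_k\ne s_k$, and an $s_k,t_k$-dipath $P_k$ in $D$. The transitive closure $\mathtt{cl}(D)$ has an arc $uv$ whenever $u\neq v$ and $D$ contains a $u,v$-dipath. A subgraph $H$ of $\mathtt{cl}(D)$ is *feasible* if $H\cap\mathtt{cl}(P_k)$ contains an $s_k,t_k$-dipath for every $k$. The problem `min-degree-SPP` asks for a feasible $H$ whose maximum out-degree $\Delta^+(H)$ is as small as possible. We write $\Delta^*$ for the optimum.

We consider only *out-tree instances*, in which $D$ is a rooted tree with all arcs directed away from the root. Sources and sinks may lie anywhere in the tree. The *depth* of a node is its distance from the root, $p(w)$ is the parent of $w$, and every node counts as its own ancestor. The path $P_k$ is determined by its ends, so we take each commodity to be given as the pair $(s_k,t_k)$.

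### 1.1 Our results

We reprove Theorem 3 of [7], together with its certificate. The certificate is a witness set $W,\mathcal K'$, whose value $\mathtt{LB}^w(W,\mathcal K')$ is the weaker of the two lower bounds on $\Delta^*$ introduced in [7]. Section 2 recalls the definition.

**Theorem 1.** *Given an out-tree instance, one can compute in polynomial time a feasible subgraph $H$ and a witness set $W,\mathcal K'$ such that*
$$\Delta^+(H)\;\le\;\mathtt{LB}^w(W,\mathcal K')+1\;\le\;\Delta^*+1 .$$

The proof in [7, Section 4.2] is an induction on the number of non-leaf nodes. Each step changes both the tree and the sinks. One lemma shows that the new instance is valid, and two more compare the cuts of the commodity paths before and after the change. A case analysis then lifts a solution or a witness set back to the old instance.

We avoid these steps by asking for more than feasibility: each source $s_k$ must reach *every* node of $P_k$. The nodes that need an entering arc are then known from the start, and it only remains to choose a tail for each of them. This is an assignment problem, which a greedy rule solves. If the rule gets stuck with degree bound $T$, then $T|W|+1$ nodes compete for tails in some subtree $W$. Fewer than $|W|$ of them lie in $W$, and each of the others forces an arc out of $W$ in every feasible subgraph. The proof consists of Lemma 3 and Proposition 4, and it uses no outside result.

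The same count also handles the single-source setting, for which [7, Theorem 2] gives a separate $O(n\log^2 n)$-time algorithm.

**Theorem 2.** *The algorithm of Theorem 1 can be implemented in $O(|\mathcal K|+n\log n)$ time. If all commodities have the same source, it returns an optimal solution and takes $O(n\log n)$ time.*

### 1.2 Related work

The closest work is [7], and our numbering and comparisons refer to its arXiv version. The witness sets and the bound in Lemma 3 come from that paper. So do the use of a target degree and the priority given to deep sources, which is expressed there through *blocking sources*. Its single-source algorithm moves arcs to the nearest ancestor with spare capacity and is certified by a subtree of high-degree nodes, and we use both of these ideas. Our contribution is the stronger reachability requirement, which lets a direct argument of this kind work for any number of sources.

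Ganian, Hoang and Wietheger [3] studied the parameterized complexity of the problem. They proved that deciding whether $\Delta^*\le 2$ is NP-hard on out-trees, so the additive error in Theorem 1 is unavoidable unless P = NP.

Additive guarantees of this type are familiar from the work of Fürer and Raghavachari [1] on minimum-degree spanning trees, which also relies on witness sets, and from the weighted extension by Singh and Lau [6]. Our rule for choosing tails is a tree version of the classical greedy method for matching in convex bipartite graphs, or equivalently for scheduling unit jobs with release times and deadlines [4, 5].

## 2 Combinatorial lower bounds

Let $W\subseteq N$ induce a connected subgraph of $D$. As $D$ is a tree, a dipath of $D$ that leaves $W$ never returns to it. A dipath that starts in $W$ and ends outside $W$ therefore has exactly one arc leaving $W$, which we call its *exit arc*.

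Following [7], a *witness set* consists of such a set $W$ and a non-empty set $\mathcal K'\subseteq\mathcal K$ such that the paths $P_k$, $k\in\mathcal K'$, start in $W$, end outside $W$, and have pairwise distinct exit arcs. Its value is
$$\mathtt{LB}^w(W,\mathcal K')=\left\lceil \frac{|\mathcal K'|}{|W|}\right\rceil .$$

**Lemma 3** ([7])**.** *If $W,\mathcal K'$ is a witness set, then every feasible subgraph has at least $|\mathcal K'|$ arcs leaving $W$. In particular, $\Delta^*\ge\mathtt{LB}^w(W,\mathcal K')$.*

**Proof.** For each $k\in\mathcal K'$, a feasible subgraph has an arc from $W$ to a node of $P_k$ outside $W$. That node lies in the component of $D-W$ entered by the exit arc of $P_k$. Distinct exit arcs enter distinct components, since $D$ is a tree and $D[W]$ is connected. Hence these $|\mathcal K'|$ arcs are distinct, and some node of $W$ is the tail of at least $|\mathcal K'|/|W|$ of them. ∎

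## 3 A (near-)optimal greedy algorithm for out-trees

We first present the algorithm and prove Theorem 1. We then show that it loses nothing on single-source instances.

### 3.1 Additive 1-approximation

The algorithm receives an integer target $T\ge1$ and builds $H$ one arc at a time. Call a node *full* if its current out-degree in $H$ is $T$. Ties in line 2 and the order in line 3 are arbitrary.

**Algorithm 1:** $\mathtt{greedy}(\mathcal I,T)$

```
1  H ← (N, ∅)
2  for each commodity k, in order of non-increasing depth of s_k:
3      for each node w ≠ s_k of P_k that has no entering arc in H:
4          if all nodes before w on P_k are full: stop and report failure
5          add uw to H, where u is the last non-full node before w on P_k
6  return H
```

At all times, $H$ is a subgraph of $\mathtt{cl}(D)$ with in-degrees at most $1$ and out-degrees at most $T$. Arcs are never removed, so a full node stays full.

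**Proposition 4.** *If Algorithm 1 returns $H$, then $H$ is feasible. If it fails, then there is a witness set $W,\mathcal K'$ with*
$$|\mathcal K'|\;\ge\;(T-1)|W|+2, \tag{1}$$
*and hence $\mathtt{LB}^w(W,\mathcal K')\ge T$.*

**Proof.** Suppose the algorithm has just finished with commodity $k$. Then every node $w\ne s_k$ of $P_k$ has an entering arc $uw$. This arc was added for $k$ or for an earlier commodity, so $u$ is at least as deep as $s_k$. Being a proper ancestor of $w$, the node $u$ therefore lies on $P_k$ before $w$. Following entering arcs backwards from $t_k$, we thus stay on $P_k$ and arrive at $s_k$. This proves the first statement.

Now suppose the algorithm fails at a node $z$, while processing a commodity with source $s$. With $H$ as it is at that moment, define
$$
\begin{aligned}
W&=\{v\in N: D \text{ has an } s,v\text{-dipath all of whose nodes are full}\},\\
X&=\{z\}\cup\{w\in N: uw\in H\text{ for some }u\in W\}.
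\end{aligned}
$$
Then $s\in W$ by line 4, and $D[W]$ is connected. The $T|W|$ arcs of $H$ with tail in $W$ have distinct heads, none of which is $z$. Thus $|X|=T|W|+1$.

For $w\in X$, let $k(w)$ be the commodity for which $w$ was selected in line 3. We claim that
$$\text{all nodes before } w \text{ on } P_{k(w)} \text{ belong to } W. \tag{2}$$
For $w=z$, this is the failure condition. Otherwise, let $uw$ be the arc of $H$ entering $w$. The nodes of the $s,u$-dipath in $D$ are full because $u\in W$. The nodes strictly between $u$ and $w$ are full by the choice in line 5. So the entire $s,p(w)$-dipath lies in $W$. This dipath contains $s_{k(w)}$, which is an ancestor of $p(w)$ and, by line 2, is at least as deep as $s$. This proves (2).

By (2), for each $w\in X\setminus W$ the path $P_{k(w)}$ starts in $W$ and leaves it through the exit arc $p(w)w$. Different nodes $w$ give different exit arcs, and therefore different commodities. So $W$ and $\mathcal K'=\{k(w):w\in X\setminus W\}$ form a witness set. Finally, $s\in W\setminus X$, since every node of $X$ is deeper than $s$. Hence
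$$|\mathcal K'|=|X\setminus W|\;\ge\;(T|W|+1)-(|W|-1)=(T-1)|W|+2. \qquad ∎$$

**Theorem 1** (restated)**.** *Given an out-tree instance, one can compute in polynomial time a feasible subgraph $H$ and a witness set $W,\mathcal K'$ such that $\Delta^+(H)\le\mathtt{LB}^w(W,\mathcal K')+1\le\Delta^*+1$.*

**Proof.** Algorithm 1 succeeds for target $n$, since then no node can become full. By trying the targets $1,\dots,n$, we find a successful target $T$ such that either $T=1$ or the target $T-1$ fails. Output the subgraph $H$ obtained for $T$. It is feasible and has $\Delta^+(H)\le T$.

If $T>1$, Proposition 4 applied to the failed run gives a witness set of value at least $T-1$. If $T=1$, take $W=\{s_k\}$ and $\mathcal K'=\{k\}$ for any commodity $k$. The first inequality holds in both cases, and the second is Lemma 3. Each run takes polynomial time, as does the construction of $W$ and $\mathcal K'$. ∎

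A small example shows where the additive error arises. Let $D$ have arcs $ab,bx,by$, and let the commodities be $(b,x)$ and $(a,y)$. The arcs $bx$ and $ay$ show that $\Delta^*=1$. Algorithm 1 also insists on an arc entering $b$, and so it needs $T=2$.

### 3.2 The single-source setting

With only one source, a feasible subgraph must itself spend an arc to reach each other node of $W$ that it uses. Counting these arcs removes the error.

**Theorem 2** (restated)**.** *The algorithm of Theorem 1 can be implemented in $O(|\mathcal K|+n\log n)$ time. If all commodities have the same source, it returns an optimal solution and takes $O(n\log n)$ time.*

**Proof.** The running times are established in Appendix A. Let $s$ be the only source. Since $\Delta^*\geq 1$, it suffices to show that failure for a target $T$ implies $\Delta^*>T$.

Take $W,\mathcal K'$ as in Proposition 4, and let $F$ be an optimal solution. Delete from $F$ all arcs whose tails are not reachable from $s$, which preserves feasibility. Let $R$ be the set of nodes of $W$ that are reachable from $s$ in $F$.

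By Lemma 3, $F$ has at least $|\mathcal K'|$ arcs from $R$ to $N\setminus W$. In addition, each $v\in R\setminus\{s\}$ has an entering arc in $F$. The tail of this arc is reachable from $s$, so it lies on the $s,v$-dipath of $D$. That dipath is contained in $W$, so the tail is in $R$. By (1) and $|W|\ge|R|$, the number of arcs of $F$ with tail in $R$ is at least
$$|\mathcal K'|+|R|-1\;\ge\;T|R|+1 .$$
Therefore $\Delta^*>T$. ∎

## 4 Conclusion

On an out-tree, requiring each source to reach every node on its commodity paths raises the optimum by at most one and reduces sortation to a greedy assignment. One count gives the approximation guarantee and its certificate, and it also yields optimality for a single source.

The argument extends to node-dependent degree bounds, a direction proposed in [7]. Given integers $c_v\ge0$, call $v$ full when its out-degree is $c_v+1$. Upon failure, the proof of Proposition 4 gives $|X|=\sum_{v\in W}(c_v+1)+1$, and hence $|\mathcal K'|\ge\sum_{v\in W}c_v+2$. By Lemma 3, a single run therefore either finds a feasible subgraph that exceeds each bound by at most one, or proves that no feasible subgraph meets the bounds.

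## A Running time (remaining proof from Section 3.2)

This appendix is needed only for the time bounds in Theorem 2. We use the static tree set union theorem of Gabow and Tarjan [2] in the following form.

> Fix a rooted tree on $n$ nodes, all initially unmarked. The operation $\mathtt{mark}(v)$ marks a non-root node $v$, and $\mathtt{find}(v)$ returns the deepest unmarked ancestor of $v$. On a random-access machine, any sequence of $m$ such operations can be executed online in $O(n+m)$ time.

Add a dummy node of depth $-1$ above the root of $D$, so that every original node can be marked.

**Preprocessing.** The sequence of pairs $(w,k)$ selected in lines 2 and 3 does not depend on $T$, except that a failure cuts it short. We therefore compute it once. Bucket-sort the commodities by non-increasing depth of their sources, and let a mark mean that a node has already been selected. For each $k$ in turn, and as long as $w=\mathtt{find}(t_k)$ is deeper than $s_k$, append $(w,k)$ to the sequence and mark $w$. Each node is appended at most once, so this takes $O(n+|\mathcal K|)$ time.

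**One run.** Start with a fresh structure, in which a mark now means that a node is full. For each pair $(w,k)$ of the sequence, compute $u=\mathtt{find}(p(w))$. Report failure if $u$ has smaller depth than $s_k$. Otherwise add $uw$, and mark $u$ if it has become full. This takes $O(n)$ time. After a failure, a search from $s$ finds $W$ and a scan of the sequence finds $\mathcal K'$, again in $O(n)$ time.

**Finding the target.** Maintain integers $\ell<h$ such that target $h$ succeeds, and either $\ell=0$ or target $\ell$ fails. Start from $\ell=0$ and $h=n$, and bisect until $h=\ell+1$. After $O(\log n)$ runs, $T=h$ is a target of the kind required in the proof of Theorem 1.

The total time is $O(|\mathcal K|+n\log n)$. With a single source we have $|\mathcal K|<n$, and the bound becomes $O(n\log n)$. ∎
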